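\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of Liouville-Riemann-Roch]{A short proof of the Liouville-Riemann-Roch theorem on abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Kha and P.~Kuchment proved a Riemann-Roch type inequality for solutions of a periodic elliptic equation that have prescribed zeros, poles, and polynomial growth on a co-compact abelian covering. Their proof relies on the Riemann-Roch theorem of M.~Gromov and M.~Shubin and on the Liouville theorem of P.~Kuchment and Y.~Pinchover.

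We prove the inequality in full generality without either theorem. It follows from one integral over the dual torus, Green's formula, and the equality of the row and column ranks of a matrix. The proof also identifies the gap between the two sides. A separate short argument shows that the Liouville term is finite and reduces it to the case of pointwise growth.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The Riemann-Roch theorem compares the number of meromorphic functions subordinate to a divisor with the number of solutions of a dual problem. N.~Nadirashvili \cite{N} found an analog for harmonic functions. M.~Gromov and M.~Shubin \cite{GS1,GS2} then treated general elliptic operators, with ``zeros'' and ``poles'' carried by compact nowhere dense sets.

Liouville theorems count solutions of a given polynomial growth. For periodic equations in divergence form this count was made by M.~Avellaneda and F.-H.~Lin \cite{AL} and by J.~Moser and M.~Struwe \cite{MS}. General periodic elliptic operators, including those on abelian coverings, were treated by P.~Kuchment and Y.~Pinchover \cite{KP1,KP2}.

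M.~Kha and P.~Kuchment joined the two subjects in their Liouville-Riemann-Roch inequality \cite[Theorem 3.6]{KK}. Theirs is the only proof of it that we know. It verifies the hypotheses of the Gromov-Shubin theorem for non-compact manifolds, which in turn is proved by means of auxiliary spaces of singular functions, dualities between them, and exact sequences. The verification uses a uniqueness theorem at infinity \cite[Theorem 2.18]{KK}. That theorem is derived from the Kuchment-Pinchover theory, a comparison of growth conditions \cite[Theorem 2.16]{KK}, and a quantitative form of Dedekind's lemma on characters.

We show that none of these results is needed. One first solves $Au=f$, with $u$ bounded at infinity, for every compactly supported distribution $f$. This counts the solutions with the allowed poles. The required zeros impose finitely many linear conditions on these solutions, and by Green's formula each solution of the dual problem gives a linear relation among the conditions. Different dual solutions give different relations, again because $Au=f$ is always solvable. This proves the inequality.

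Several ingredients come from earlier work. Counting relations among linear conditions by a reciprocity formula is the classical route to the Riemann-Roch theorem \cite{Roch}. The count for divisors without zeros is the one given, following \cite{GS1}, at the end of \cite[Section 6.6]{KK}. Integrating the inverses of the fiber operators, and proving Green's formula by cut-offs, are taken from \cite[Section 4.1]{KK} in shortened form. Viewing polynomially growing solutions as distributions on the Fermi surface is an idea of \cite{KP1,KP2}. The new point is that solvability and Green's formula, stated for distributions, already give the theorem for all divisors. We also give a much shorter treatment of the Liouville term.

Section \ref{S:prelim} fixes notation and lists the textbook facts that we use. The results are stated in Section \ref{S:main} and proved in Section \ref{S:proofs}. Section \ref{S:example} examines the gap in the inequality for the Laplacian, and Section \ref{S:remarks} contains final remarks.

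\section{Preliminaries}\label{S:prelim}

\subsection{Periodic elliptic operators on abelian coverings}

Let $G=\Z^d$ act freely, properly discontinuously, and isometrically on a Riemannian manifold $X$, with compact quotient $M$. As in \cite{KK}, the case of a finitely generated abelian deck group reduces to this one by passing to a subgroup of finite index. Let $A$ be an elliptic differential operator of order $m$ on $X$ that has smooth coefficients and commutes with $G$. We write $A^*$ for its \textbf{transpose} with respect to the bilinear pairing $\langle u,v\rangle=\int_X uv$.

The pairing makes sense for distributions $w\in\mathcal E'(X)$ and $v\in\mathcal D'(X)$ with disjoint singular supports, and for these
\begin{equation}\label{E:transpose}
\langle Aw,v\rangle=\langle w,A^*v\rangle .
\end{equation}
Indeed, $w$ is the sum of a test function and a distribution supported where $v$ is smooth, and for each summand \eqref{E:transpose} holds by definition.

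We use two standard properties of elliptic operators (see, e.g., \cite[Chapter I]{Sh}).

\begin{enumerate}[(E1)]
\item \emph{Interior regularity.} A distribution $u$ is smooth on any open set where $Au$ is smooth. If $K,K'$ are compact, $K\subset\operatorname{int}K'$, and $j\ge0$, then $\|u\|_{C^j(K)}\le C\|u\|_{L^2(K')}$ whenever $Au=0$ near $K'$. By periodicity, the same $C$ serves for all the pairs $gK,gK'$.
\item \emph{Existence of a properly supported parametrix.} For each $f\in\mathcal E'(X)$ there is $w\in\mathcal E'(X)$ with $f-Aw\in C_c^\infty(X)$.
\end{enumerate}

Fix a non-negative $\chi\in C_c^\infty(X)$ whose translates $\chi_g(x)=\chi((-g)\cdot x)$ sum to $1$, and a relatively compact Borel fundamental domain $\Omega\subset X$. Put $H=L^2(\Omega)$. For a function $u$ on $X$, we denote by $u[g]$ the function $x\mapsto u(g\cdot x)$ on $\Omega$. Its norm in $H$ is $\|u[g]\|=\|u\|_{L^2(g\Omega)}$.

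\subsection{Floquet transform and Fermi surface}

Let $\T^d=\R^d/(2\pi\Z)^d$, with Haar measure $\mathrm dk$ of mass one. For $k\in\T^d$, let $L^2_k(X)$ and $H^m_k(X)$ consist of the functions in $L^2_{loc}(X)$, respectively $H^m_{loc}(X)$, such that $u(g\cdot x)=e^{ik\cdot g}u(x)$. Restriction to $\Omega$ identifies $L^2_k(X)$ with $H$. We let $A(k)$ be the operator $A$ in this space, with the domain $H^m_k(X)$. The \textbf{real Fermi surface} is
\[
F_A=\{k\in\T^d\mid \operatorname{Ker}A(k)\ne0\}.
\]

The \textbf{Floquet transform} of $f\in C_c^\infty(X)$ is the locally finite sum
\[
\widehat f(k)(x)=\sum_{g\in G}e^{-ik\cdot g}f(g\cdot x).
\]
Clearly $\widehat f(k)\in H^m_k(X)$, $\widehat{Af}(k)=A(k)\widehat f(k)$, and $\int_{\T^d}\widehat f(k)\di k=f$.

The resolvent $(A(k)-z)^{-1}$ exists on an open set of pairs $(k,z)$ and is a smooth $\mathcal L(H)$-valued function there. We recall the usual reason. The function $h=\sum_g g\chi_g$ satisfies $h(g\cdot x)=h(x)+g$. Hence $e^{-ik\cdot h}(A-z)e^{ik\cdot h}$ is a polynomial in $(k,z)$ with values in $\mathcal L(H^m(M),L^2(M))$, and its inverse is smooth on the open set where it exists. Since $h$ is bounded on $\Omega$, multiplication by $e^{\pm ik\cdot h}$ in $H$ is also smooth in $k$.

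\subsection{Growth at infinity}

Let $1\le p\le\infty$, $1/p+1/p'=1$, $N\in\R$, and $\langle g\rangle=(1+|g|^2)^{1/2}$. Denote by $\ell^p_N$ the space of sequences $(a_g)_{g\in G}$ with $(a_g\langle g\rangle^{-N})\in\ell^p(G)$. Translation by $s\in G$ acts on it with norm $O(\langle s\rangle^{|N|})$.

\begin{defi}
We set
\[
V^p_N(X)=\{u\in C^\infty(X)\mid (\|u[g]\|)_{g}\in\ell^p_N\},\qquad
V^p_N(A)=\{u\in V^p_N(X)\mid Au=0\}.
\]
\end{defi}

A compact set $K$ is covered by finitely many translates of $\Omega$. Therefore the sequence $(\|u\|_{L^2(gK)})_g$ also lies in $\ell^p_N$ when $u\in V^p_N(X)$.

\subsection{Rigged divisors}

\begin{defi}[\cite{GS2}]
A \textbf{rigged divisor} $\mu=(D^+,L^+;D^-,L^-)$ consists of disjoint compact nowhere dense sets $D^\pm\subset X$ and finite dimensional spaces $L^\pm$ of distributions supported in $D^\pm$. Its \textbf{inverse} is $\mu^{-1}=(D^-,L^-;D^+,L^+)$, and its \textbf{degree} is
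\[
\deg_A(\mu)=(\dim L^+-\dim\widetilde L^+)-(\dim L^--\dim\widetilde L^-),
\]
where
\[
\widetilde L^+=\{u\mid\supp u\subset D^+,\ Au\in L^+\},\qquad
\widetilde L^-=\{v\mid\supp v\subset D^-,\ A^*v\in L^-\}.
\]
\end{defi}

By (E1), $A$ and $A^*$ are injective on distributions with nowhere dense support, so the spaces $\widetilde L^\pm$ are finite dimensional.

\section{The main results}\label{S:main}

\subsection{Assumptions}

The following is \textbf{Assumption $\mathcal A$} of \cite{KK}. The set $F_A=\{k_1,\dots,k_\ell\}$ is finite, and two conditions hold.

\begin{itemize}
\item[($\mathcal A1$)] The spectrum of each $A(k)$ is discrete, that is, it consists of isolated eigenvalues of finite algebraic multiplicity.
\end{itemize}

Let $\Upsilon_r$ be a small circle about $0$ that separates $0$ from the rest of the spectrum of $A(k_r)$. For $k$ near $k_r$, the Riesz projector
\[
\Pi_r(k)=\frac1{2\pi i}\oint_{\Upsilon_r}(z-A(k))^{-1}\di z
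\]
has a constant finite rank $m_r$. Let $A_r(k)$ be the matrix of $A(k)$ on its range, in a basis that depends analytically on $k$.

\begin{itemize}
\item[($\mathcal A2$)] For each $r$, the function $\|A_r(k)^{-1}\|$ is integrable near $k_r$.
\end{itemize}

\subsection{Spaces}

\begin{defi}\label{D:L}
The space $L_p(\mu,A,N)$ consists of the functions $u\in C^\infty(X\setminus D^+)$ that agree outside a compact set with an element of $V^p_N(X)$, satisfy $\langle u,L^-\rangle=0$, and have an extension $\widetilde u\in\mathcal D'(X)$ with $A\widetilde u\in L^+$.
\end{defi}

This is \cite[Definition 3.4]{KK}. There $A$ is also required to map the element of $V^p_N(X)$ into $C_c^\infty(X)$, which is automatic because $Au=0$ off $D^+$.

\subsection{Results}

The main theorem is the inequality of Kha and Kuchment \cite[Theorem 3.6]{KK}.

\begin{thm}\label{T:main}
Let $A$ satisfy Assumption $\mathcal A$. Suppose that $p=\infty$ and $N\ge0$, or that $1\le p<\infty$ and $N>d/p$. Then for every rigged divisor $\mu$,
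\begin{equation}\label{E:main}
\dim L_p(\mu,A,N)-\dim L_{p'}(\mu^{-1},A^*,-N)\ \ge\ \dim V^p_N(A)+\deg_A(\mu).
\end{equation}
\end{thm}

The statement in \cite{KK} adds that $\dim V^p_N(A)$ can be computed by reduction to $p=\infty$. We prove this as well. Let $\nu$ be the largest integer with $(\langle g\rangle^\nu)_g\in\ell^p_N$. Thus $\nu$ is the largest integer not exceeding $N$ if $p=\infty$, and the largest integer strictly less than $N-d/p$ otherwise.

\begin{thm}\label{T:liouville}
Let $F_A$ be finite and let $(\mathcal A1)$ hold. For all $p$ and $N$, the space $V^p_N(A)$ is finite dimensional and equals $V^\infty_\nu(A)$. It is zero if $\nu<0$.
\end{thm}

The finiteness is due to \cite{KP2}, and the other assertions are contained in \cite[Theorems 2.16 and 2.18]{KK}. Theorem \ref{T:liouville} is not used to prove the inequality. Together with \eqref{E:gap} below, it shows that all terms of \eqref{E:main} are finite.

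\begin{remark}\label{R:KP}
As in \cite{KK}, one can now insert the following formula of \cite{KP2} into \eqref{E:main}. Let $\Lambda_r$ be the first non-zero homogeneous term of the Taylor series of $A_r(k)$ at $k_r$, and let $j_r$ be its degree. Suppose that $\nu\ge0$, and that either $\nu<\min_r j_r$ or no $\det\Lambda_r$ vanishes identically. Then
\[
\dim V^\infty_\nu(A)=\sum_{r=1}^\ell m_r\left[\binom{d+\nu}{d}-\binom{d+\nu-j_r}{d}\right],
\]
where $\binom ad=0$ for $a<d$. Our proofs do not use this formula.
\end{remark}

The companion results \cite[Theorems 3.10 and 3.13]{KK} come from the same argument.

\begin{cor}\label{C:companions}
Let $A$ satisfy Assumption $\mathcal A$.
\begin{enumerate}[(a)]
\item If $L^-=0$ in Theorem \ref{T:main}, then $L_{p'}(\mu^{-1},A^*,-N)=0$ and \eqref{E:main} is an equality.
\item Suppose that each $\|A_r(k)^{-1}\|^2$ is integrable near $k_r$. Then \eqref{E:main} holds for $p\ge2$, $N\ge0$, and for $1\le p<2$, $N>d/p-d/2$. It is an equality for $p=2$, $N=0$.
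\end{enumerate}
\end{cor}

\section{Proofs of the main results}\label{S:proofs}

We work with distributions on all of $X$ and remove the sets $D^\pm$ only at the end. Let $U$ be the space of $u\in\mathcal D'(X)$ such that $Au$ has compact support and $u$ agrees outside a compact set with an element of $V^p_N(X)$. Define $U'$ in the same way, with $(A^*,p',-N)$ in place of $(A,p,N)$.

Put $\phi_t=\sum_{|g|\le t}\chi_g\in C_c^\infty(X)$. The derivatives of $\phi_t$ of each order are bounded uniformly in $t$, and $\phi_t=1$ on any given compact set when $t$ is large. So for $u\in U$ and large $t$, the \textbf{cut-off error}
\[
e_t=A(\phi_tu)-Au=A((\phi_t-1)u)
\]
belongs to $C_c^\infty(X)$, and its support eventually avoids any given compact set.

\begin{lemma}\label{L:cutoff}
Let $p$ and $N$ be arbitrary, $u\in U$, and $b\in\ell^{p'}_{-N}$. Then
\[
\sum_{g\in G}|b_g|\,\|e_t[g]\|\longrightarrow0\qquad\text{as }t\to\infty .
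\]
\end{lemma}

\begin{proof}
Let $K$ be a compact neighborhood of $\overline\Omega$. For all but finitely many $g$ we have $Au=0$ near $gK$. For these $g$, the Leibniz rule and (E1) give $\|e_t[g]\|\le C\|u\|_{L^2(gK)}$, with $C$ independent of $g$ and $t$. The right side is in $\ell^p_N$, so its product with $|b_g|$ is summable by H\"older's inequality. For every fixed $g\in G$, $e_t[g]=0$ when $t$ is large. The claim follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\

\smallskip
\textbf{Step 1.} \emph{The function $\|A(k)^{-1}\|$ is integrable over $\T^d$.}

By ($\mathcal A1$), the inverse $R(k)=A(k)^{-1}$ exists, and hence is smooth, off $F_A$. For $k\neq k_r$ near $k_r$, integrate the resolvent identity
\[
z^{-1}R(k)=R(k)(z-A(k))^{-1}+z^{-1}(A(k)-z)^{-1}
\]
over $\Upsilon_r$. This gives
\[
R(k)=R(k)\Pi_r(k)+\frac1{2\pi i}\oint_{\Upsilon_r}(A(k)-z)^{-1}\frac{\mathrm dz}{z}.
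\]
As $k\to k_r$, the first term is $O(\|A_r(k)^{-1}\|)$ and the second is bounded. Now apply ($\mathcal A2$).

\smallskip
\textbf{Step 2.} \emph{The map $A:U\to\mathcal E'(X)$ is onto.}

Since $\mathcal E'(X)\subset U$, by (E2) it suffices to solve $Au=f$ for $f\in C_c^\infty(X)$. For $k\notin F_A$, the function $u_k=R(k)\widehat f(k)\in H^m_k(X)$ satisfies $Au_k=\widehat f(k)$ on $X$, and $\|u_k[g]\|\le C\|R(k)\|$ for all $g$. By Step 1, the integral
\begin{equation}\label{E:solution}
u=\int_{\T^d}u_k\di k
\end{equation}
converges in $L^2_{loc}(X)$, and $\sup_g\|u[g]\|<\infty$. As distributions, $Au=\int\widehat f(k)\di k=f$, so $u$ is smooth by (E1). The hypothesis on $(p,N)$ says exactly that bounded sequences lie in $\ell^p_N$. Hence $u\in U$.

\smallskip
\textbf{Step 3.} \emph{If $u\in U$ and $v\in U'$ have disjoint singular supports, then}
\begin{equation}\label{E:green}
\langle Au,v\rangle=\langle u,A^*v\rangle .
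\end{equation}

Apply \eqref{E:transpose} to $w=\phi_tu$. For large $t$ we have $\phi_t=1$ near $\supp A^*v$, and so
\[
\langle Au,v\rangle+\langle e_t,v\rangle=\langle u,A^*v\rangle .
\]
Let $v_0\in V^{p'}_{-N}(X)$ agree with $v$ outside a compact set. For large $t$,
\[
|\langle e_t,v\rangle|=|\langle e_t,v_0\rangle|\le\sum_g\|v_0[g]\|\,\|e_t[g]\|,
\]
which tends to $0$ by Lemma \ref{L:cutoff}. This proves \eqref{E:green}.

It follows that \emph{$A^*$ is injective on $U'$}. Indeed, let $v\in U'$ and $A^*v=0$, so that $v$ is smooth. By Step 2, any test function $f$ equals $Au$ for some $u\in U$. Then $\langle f,v\rangle=\langle u,A^*v\rangle=0$.

\smallskip
\textbf{Step 4.} \emph{Counting dimensions.}

Consider the spaces
\begin{align*}
E&=\{u\in U\mid Au\in L^+\},\\
Z&=\{u\in U\mid Au\in L^+,\ \langle u,L^-\rangle=0\},\\
Z'&=\{v\in U'\mid A^*v\in L^-,\ \langle L^+,v\rangle=0\},\\
W&=\{f\in L^-\mid\langle E,f\rangle=0\}.
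\end{align*}
The pairings are defined because, by (E1), these $u$ are smooth off $D^+$ and these $v$ are smooth off $D^-$.

The map $A:E\to L^+$ is onto by Step 2, and its kernel is $V^p_N(A)$. The bilinear form $\langle\cdot,\cdot\rangle$ on $E\times L^-$ has left kernel $Z$ and right kernel $W$, so $\dim(E/Z)=\dim(L^-/W)$. Therefore
\begin{equation}\label{E:dimZ}
\dim Z=\dim V^p_N(A)+\dim L^+-\dim L^-+\dim W .
\end{equation}

If $v\in Z'$ and $u\in E$, then $\langle u,A^*v\rangle=\langle Au,v\rangle=0$ by \eqref{E:green}. Thus $A^*$ maps $Z'$ into $W$, and it does so injectively by Step 3. In particular, $Z'$ is finite dimensional.

By Definition \ref{D:L}, restriction to $X\setminus D^+$ maps $Z$ onto $L_p(\mu,A,N)$. Its kernel is $\widetilde L^+$, because a distribution supported in $D^+$ automatically satisfies the conditions at $D^-$ and at infinity. Likewise, $L_{p'}(\mu^{-1},A^*,-N)\cong Z'/\widetilde L^-$. Together with \eqref{E:dimZ}, this yields
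\begin{equation}\label{E:gap}
\begin{split}
\dim L_p(\mu,A,N)&-\dim L_{p'}(\mu^{-1},A^*,-N)\\
&=\dim V^p_N(A)+\deg_A(\mu)+\dim(W/A^*Z').
\end{split}
\end{equation}
The last term is non-negative, and \eqref{E:main} follows.\qed

\subsection{Proof of Theorem \ref{T:liouville}}

Let $u\in V^p_N(A)$. By (E1), $(\sup_{gK}|u|)_g\in\ell^p_N$ for every compact $K$. For a smooth scalar or operator valued function $\eta$ on $\T^d$, write $\eta_g=\int\eta(k)e^{-ik\cdot g}\di k$. These coefficients decay faster than any power of $\langle g\rangle$. Hence, for each $x\in X$,
\[
S_x(\eta)=\sum_g\eta_g\,u(g\cdot x),\qquad\eta\in C^\infty(\T^d),
\]
defines a distribution on $\T^d$. Moreover, $S_x(\eta)$ is continuous in $x$, and $S_x(e^{ik\cdot g})=u(g\cdot x)$.

\smallskip
\textbf{Step 1.} \emph{The distribution $S_x$ is supported in $F_A$.}

Let $\eta$ vanish near $F_A$. Then $B(k)=\eta(k)A(k)^{-1}$, extended by zero, is smooth on $\T^d$. Since $A(\phi_tu)=e_t$, we have $\eta(k)\widehat{\phi_tu}(k)=B(k)\widehat{e_t}(k)$. Integration over $\T^d$ gives the identity
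\[
\sum_g\eta_g\,(\phi_tu)[g]=\sum_gB_g\,e_t[g]\qquad\text{in }H .
\]
As $t\to\infty$, the left side tends to $\sum_g\eta_gu[g]$. The right side tends to $0$ by Lemma \ref{L:cutoff} with $b_g=\|B_g\|$. So $S_x(\eta)=0$ for almost every $x\in\Omega$. The same applies to the translates of $u$, and by continuity $S_x(\eta)=0$ for all $x\in X$.

\smallskip
\textbf{Step 2.} \emph{For every $x$, the function $g\mapsto u(g\cdot x)$ belongs to}
\[
\mathcal P=\operatorname{span}\{e^{ik_r\cdot g}g^\alpha\mid1\le r\le\ell,\ |\alpha|\le\nu\}.
\]

A distribution supported at a point is a finite combination of derivatives of the delta function \cite[Theorem 2.3.4]{H}. By Step 1, therefore, $u(g\cdot x)=\sum_re^{ik_r\cdot g}P_r(g)$ with polynomials $P_r$ that depend on $x$. Choose $\theta\in C^\infty(\T^d)$ equal to $1$ near $k_r$ and to $0$ near the other points of $F_A$. Then
\[
e^{ik_r\cdot g}P_r(g)=S_x(\theta e^{ik\cdot g})=\sum_s\theta_s\,u((g+s)\cdot x).
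\]
This series of translates converges in $\ell^p_N$, so $P_r\in\ell^p_N$.

Suppose that $P_r\ne0$ has degree $j$. Then $|P_r(g)|\ge c|g|^j$, with $c>0$, for all large $g$ in some open cone. For large $\rho$, that cone contains at least $c'\rho^d$ lattice points with $\rho\le|g|<2\rho$. Hence $j\le N$ if $p=\infty$. If $p<\infty$, summing over dyadic $\rho$ gives $d+p(j-N)<0$. In both cases $j\le\nu$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}

If $\nu<0$, then $\mathcal P=0$ and $u=0$. In general, point evaluations span the dual of the finite dimensional space $\mathcal P$. Choose a finite set $Q\subset G$ at which the evaluations form a basis, and let $(q_s)_{s\in Q}$ be the dual basis of $\mathcal P$. By Step 2, $u(g\cdot x)=\sum_{s\in Q}q_s(g)\,u(s\cdot x)$. Therefore
\begin{equation}\label{E:interpolation}
\|u[g]\|\le C\langle g\rangle^\nu\|u\|_*,\qquad\text{where }\|u\|_*=\sum_{s\in Q}\|u[s]\|,
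\end{equation}
and $C$ does not depend on $u$ or $g$. Thus $V^p_N(A)\subset V^\infty_\nu(A)$. The opposite inclusion holds by the definition of $\nu$.

By \eqref{E:interpolation}, $\|\cdot\|_*$ is a norm on $V^p_N(A)$. By \eqref{E:interpolation} and (E1), its unit ball is bounded in $C^1$ on every compact set. The Arzel\`a-Ascoli theorem shows that this ball is totally bounded for $\|\cdot\|_*$. Hence $V^p_N(A)$ is finite dimensional.\qed

\subsection{Proof of Corollary \ref{C:companions}}

We refer to the steps of the proof of Theorem \ref{T:main}.

(a) If $L^-=0$, then $W=0$, and hence $Z'=0$. Now use \eqref{E:gap}.

(b) The restriction on $(p,N)$ was needed only at the end of Step 2. Step 1 now gives $\|R(k)\|\in L^2(\T^d)$. The solution \eqref{E:solution} satisfies $u[g]=\int e^{ik\cdot g}u_k[0]\di k$, so $(\|u[g]\|)_g\in\ell^2$ by Parseval's identity. For the listed pairs we have $\ell^2\subset\ell^p_N$, by H\"older's inequality when $p<2$. This proves \eqref{E:main}.

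The operator $A^*(-k)$ is the transpose of $A(k)$, so their inverses have equal norms. Thus, for $p=2$ and $N=0$, Steps 2--4 apply also to $A^*$ and $\mu^{-1}$. Since $\deg_{A^*}(\mu^{-1})=-\deg_A(\mu)$, the two inequalities add up to $0\ge\dim V^2_0(A)+\dim V^2_0(A^*)$. So both are equalities.\qed

\section{An example: the gap for the Laplacian}\label{S:example}

By \eqref{E:gap}, the gap in \eqref{E:main} is $\dim(W/A^*Z')$. We note that
\[
A^*Z'=W\cap A^*U'.
\]
Indeed, if $v\in U'$ and $A^*v\in W$, then \eqref{E:green} shows that $v$ annihilates $AE=L^+$. So the gap counts the relations $f\in W$ for which $A^*v=f$ has no solution with the dual decay.

Let $A=-\Delta$ on $\R^d$, with $d\ge3$, $p=\infty$, and $N\ge0$. Assumption $\mathcal A$ holds, with $F_A=\{0\}$ and $A_1(k)=|k|^2$.

The gap can be positive. For $N=0$, $L^+=0$, and $L^-=\CC\,\partial_1\delta_0$, the space $E$ consists of the constants, so $W=L^-$. The only decaying solution of $-\Delta v=\partial_1\delta_0$ is a non-zero multiple of $x_1|x|^{-d}$, which is not integrable at infinity. Hence the gap equals $1$.

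On the other hand, for fixed $d$ and $N$ the gap is bounded independently of $\mu$. Let $\mathcal H_j$ be the space of homogeneous harmonic polynomials of degree $j$. Every $f\in W$ annihilates $\mathcal H_0,\dots,\mathcal H_\nu\subset E$. Suppose that it also annihilates $\mathcal H_{\nu+1}$ and $\mathcal H_{\nu+2}$. The Taylor polynomials of $y\mapsto|x-y|^{2-d}$ at $y=0$ are harmonic, so the Newton potential of $f$ is $O(|x|^{-d-\nu-1})$. Since $N<\nu+1$, this potential lies in $U'$. Consequently,
\begin{equation}\label{E:bound}
\dim(W/A^*Z')\le\dim\mathcal H_{\nu+1}+\dim\mathcal H_{\nu+2}.
\end{equation}

\begin{remark}
The bound \eqref{E:bound} corrects Proposition 3.16 of the arXiv version of \cite{KK}, which asserts that this gap is unbounded for fixed $N$. The argument there checks that individual dipole potentials are not integrable at infinity, but their linear combinations can be. The main theorem of \cite{KK} does not depend on that proposition.
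\end{remark}

\section{Final remarks}\label{S:remarks}

\begin{itemize}
\item In the proof of Theorem \ref{T:main}, Assumption $\mathcal A$ serves only to establish Step 1. Thus \eqref{E:main} and \eqref{E:gap} hold whenever $A(k)$ is invertible for almost every $k\in\T^d$ and $\|A(k)^{-1}\|$ is integrable, provided that both sides are allowed to be infinite.
\item We have not revisited the separate result \cite[Theorem 3.23]{KK}, which concerns invertible and possibly non-periodic operators on coverings of subexponential growth.
\end{itemize}

\end{document}
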